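\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Zariski's Theorem for nice line arrangements]{A short proof of the analog of Zariski's Theorem\\ for nice line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choudary, Dimca and Papadima showed that four invariants of a nice line arrangement determine one another: its combinatorics, its oriented topological type, the topological type of its complement, and its fundamental group marked by the meridian classes. We give a short, self-contained proof. Commuting elements of the fundamental group detect concurrent lines, and centralizers in the fundamental group at infinity detect the dual graph. Neither the Orlik--Solomon algebra nor the classification of graph manifolds is needed.
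\end{abstract}

\maketitle

\section{Introduction}

Consider an ordered arrangement $\A=\{H_0,\dots,H_n\}$ of complex lines in $\PP^2$. Write $M(\A)$ for its complement and $\pi(\A)$ for $\pi_1(M(\A))$. Call a point \emph{singular} if it lies on at least two of the lines, and \emph{multiple} if it lies on at least three. By a theorem going back to Zariski, $\pi(\A)$ is abelian exactly when $\A$ has no multiple points. Choudary, Dimca and Papadima \cite{CDP} extended this link between combinatorics and group theory to the \emph{nice} arrangements of Jiang and Yau (Definition~\ref{def:nice} below). The statement of their result requires some notation.

\begin{definition}
The group $H_1(M(\A),\Z)$ is generated by the classes $x_i$ of the positive meridians of the lines $H_i$, with the single relation $x_0+\dots+x_n=0$. Let $\B=\{\overline H_0,\dots,\overline H_n\}$ be a second arrangement, with meridian classes $\overline x_i$. We write
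\begin{itemize}
\item $L(\A)=L(\B)$ if the same triples of indices give concurrent lines in $\A$ and in $\B$;
\item $\A\approx\B$ if some homeomorphism of $\PP^2$ maps each $H_i$ onto $\overline H_i$ and preserves the complex orientations of $\PP^2$ and of all the lines;
\item $\pi(\A)\approx_1\pi(\B)$ if some isomorphism $\pi(\A)\to\pi(\B)$ induces $x_i\mapsto\overline x_i$ for all $i$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.6]{CDP}}]\label{thm:main}
For a nice line arrangement $\B$ and an arbitrary line arrangement $\A$, these conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $L(\A)=L(\B)$;
\item[\rm(ii)] $\A\approx\B$;
\item[\rm(iii)] $M(\A)$ and $M(\B)$ are homeomorphic;
\item[\rm(iv)] $\pi(\A)\approx_1\pi(\B)$.
\end{itemize}
\end{theorem}

Condition (iii) does not see the order of the lines. It therefore implies the other three only after a suitable renumbering of $\A$, and the theorem is to be read in this way. The conditions (i), (ii) and (iv) are equivalent for the given numberings.

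In \cite{CDP}, the implication (iv)$\Rightarrow$(i) is obtained by passing to the cone over $\A$, comparing the cohomology of its complement with that of the group by a theorem of Randell \cite{R2}, and using the Orlik--Solomon presentation \cite{OS}. Section~\ref{sec:comm} replaces all this by one remark: commuting elements of a free group are powers of a single element. The free quotient that we use is the one by which the introduction of \cite{CDP} proves the easy half of Zariski's Theorem.

The implication (iii)$\Rightarrow$(i) is the deepest one, and \cite{CDP} quotes it from Jiang and Yau \cite{JY1,JY3}. Their argument, outlined in \cite{JY1}, rests on two theorems of Waldhausen, namely topological rigidity and the classification of graph manifolds. It also uses plumbing calculus, a comparison of weighted graphs, and four cases for exceptional arrangements. In Section~\ref{sec:inf} we keep their boundary manifold and their notion of exceptional arrangement, but need none of these tools. The main simplification is that the dual graph \emph{without weights} already determines the combinatorics. This graph can be read off from centralizers, by an argument familiar from JSJ theory.

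For (i)$\Rightarrow$(ii), the proof in \cite{CDP} combines \cite{JY2} with Randell's isotopy theorem \cite{R1}. Section~\ref{sec:nice} proves both ingredients directly. The method is the inductive construction of Nazir and Yoshinaga \cite{NY}, which Guerville-Ball\'e and Viu-Sos \cite{GV} showed to apply to nice arrangements. Treating points and lines on the same footing makes the verification immediate.

The application to arrangements that are nodal away from $H_0$ follows as in \cite{CDP}. For ${\bf m}=(m_1,\dots,m_r)$ with $r\ge2$, let $\A({\bf m})$ be a generic plane section of the arrangement in $\PP^r$ with complement $\prod_j(\C\setminus\{1,\dots,m_j\})$, where $H_0$ is at infinity.

\begin{corollary}[{\cite[Corollary 1.7]{CDP}}]\label{cor:split}
For a line arrangement $\A$, each of the conditions $L(\A)=L(\A({\bf m}))$ and $\A\approx\A({\bf m})$ is equivalent to $\pi(\A)\approx_1\FF_{m_1}\times\dots\times\FF_{m_r}$, the product of free groups being marked by its standard generators.
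\end{corollary}

\section{Combinatorics and commuting elements}\label{sec:comm}

The result of this section does not require niceness.

\begin{theorem}\label{thm:marked}
If $\pi(\A)\approx_1\pi(\B)$, then $L(\A)=L(\B)$.
\end{theorem}

We begin with a standard local observation.

\begin{lemma}\label{lem:torus}
Let $p\in H_i$ be a singular point. Every meridian of $H_i$ commutes with an element of $\pi(\A)$ whose homology class is
\[
y_{i,p}=\sum_{l\ne i,\ p\in H_l}x_l .
\]
\end{lemma}

\begin{proof}
Take affine coordinates $(z,w)$ centered at $p$, with $H_i=\{w=0\}$. For $0<\delta\ll\epsilon\ll1$, the torus $\{|z|=\epsilon,\ |w|=\delta\}$ lies in $M(\A)$. Its $w$-circle is a meridian of $H_i$. Its $z$-circle bounds a complex disc which meets each of the other lines through $p$ once, and meets no further line. So this circle has class $y_{i,p}$. Finally, all meridians of $H_i$ are conjugate.
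\end{proof}

\subsection{Proof of Theorem~\ref{thm:marked}}
Fix distinct indices $i,j,k$. Define $\alpha\colon\pi(\A)\to H_1(M(\A),\Z)\to\Z^2$ by
\[
x_i\mapsto(1,0),\qquad x_j\mapsto(0,1),\qquad x_k\mapsto(-1,-1),\qquad x_l\mapsto0\ \text{ otherwise}.
\]
This map depends only on the marked group. It is thus enough to show that \emph{$H_i,H_j,H_k$ are concurrent if and only if $\alpha$ sends every commuting pair to a linearly dependent pair.}

If the three lines are concurrent, their complement is $\C\times(\C\setminus\{0,1\})$, and $\alpha$ factors through its fundamental group $\FF_2$. Commuting elements of $\FF_2$ lie in a cyclic subgroup, so their images are dependent. If the lines are not concurrent, Lemma~\ref{lem:torus} at $p=H_i\cap H_j$ gives a commuting pair with images $(1,0)$ and $(0,1)$. \qed

\begin{remark}
This remark is not used later. Theorem 2.1 of \cite{CDP} also treats hyperplane arrangements in $\PP^N$. It says that $\approx_1$ preserves the dependent sets of at most $m+1$ hyperplanes, provided that $b_q(\pi)=b_q(M)$ for $q\le m$ holds for both arrangements. For triples, the proof above applies without any hypothesis, by taking the torus in a plane transverse to $H_i\cap H_j$.

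For larger $m$ one keeps the cohomological idea of \cite{CDP}, as follows. Let $H_i=\{f_i=0\}$. Brieskorn's theorem \cite{Br} says that the algebra generated by the forms $d\log(f_i/f_j)$ maps isomorphically onto $H^*(M,\C)$. Hence $H^q(\pi,\C)\to H^q(M,\C)$ is onto, and so bijective for $q\le m$. The classes of the forms $d\log(f_{i_s}/f_{i_0})$, $1\le s\le q$, in $H^1(\pi,\C)$ are determined by the marking. For $q\le m$, their product vanishes exactly when the wedge product of the forms does, that is, when $f_{i_0},\dots,f_{i_q}$ are linearly dependent.
\end{remark}

\section{Combinatorics and the group at infinity}\label{sec:inf}

We now reprove the theorem of Jiang and Yau, again for arbitrary line arrangements.

\begin{theorem}[\cite{JY1,JY3}]\label{thm:homeo}
If $M(\A)$ and $M(\B)$ are homeomorphic, then $L(\A)=L(\B)$ after renumbering $\A$.
\end{theorem}

\subsection{Exceptional arrangements}\label{sub:exc}
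An arrangement is \emph{exceptional} if one of its lines contains at most two singular points. With this line at infinity, the other lines form two parallel families, of sizes $a,b\ge0$, and
\[
M(\A)=(\C\setminus\{a\text{ points}\})\times(\C\setminus\{b\text{ points}\}).
\]
The Betti numbers $b_1=a+b$ and $b_2=ab$ determine $\{a,b\}$, and hence the combinatorics. The next lemma shows that being exceptional is itself a property of the complement. (Products of any number of free groups are studied in \cite{ELST}.)

\begin{lemma}\label{lem:exc}
The arrangement $\A$ is exceptional if and only if $\pi(\A)$ is a product $F\times F'$ of two free groups, possibly trivial.
\end{lemma}

\begin{proof}
One direction was just seen. Suppose that $\pi(\A)=F\times F'$ and that $\A$ is not exceptional. For fixed $i$, the classes $y_{i,p}$ are linearly independent, being sums over disjoint parts of the basis $\{x_l\}_{l\neq i}$. By Lemma~\ref{lem:torus}, the centralizer of a meridian $\gamma_i$ of $H_i$ therefore has image of rank at least $3$ in homology.

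An element of $F\times F'$ lying in neither factor has centralizer $\Z^2$. So each $\gamma_i$ lies in a factor. No proper nonempty subsum of $x_0+\dots+x_n$ vanishes, so all the $\gamma_i$ lie in the same factor. Since the $x_i$ generate the homology, the other factor is trivial. Then $\pi(\A)$ is free, and $\gamma_i$ has cyclic centralizer, a contradiction.
\end{proof}

\subsection{The dual graph}\label{sub:graph}
Assume now that $\A$ is not exceptional. Blow up the multiple points. The total transform $D$ of $\A$ has normal crossings; let $G(\A)$ be its dual graph. The vertices of $G(\A)$ are the lines and the multiple points. A multiple point is adjacent to the lines through it, and two lines are adjacent when they meet at a double point. Every vertex has degree at least $3$.

The complement $M(\A)$ is homeomorphic to the interior of a compact manifold whose boundary $N$ is that of a regular neighborhood of $D$. We use the usual description of $N$ by plumbing \cite[\S2.3]{CS}. It is a union of pieces $\Sigma_v\times S^1$, one for each vertex $v$, where $\Sigma_v$ is a sphere with $\deg v$ holes. Each edge glues two pieces along a boundary torus, and their two $S^1$-fibers form a basis of the fundamental group of this torus.

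The group $\Gamma=\pi_1(N)$ depends only on the topological space $M(\A)$. Indeed, two compactifications give nested collars of the end $U_1\supset V_1\supset U_2\supset V_2$, with the $U_i$ coming from the first and the $V_i$ from the second. The inclusions $U_2\subset U_1$ and $V_2\subset V_1$ are homotopy equivalences, so $\pi_1(U_2)\to\pi_1(V_1)$ is both injective and surjective.

\begin{lemma}\label{lem:tree}
The abstract group $\Gamma$ determines the graph $G(\A)$.
\end{lemma}

\begin{proof}
The tori are $\pi_1$-injective in the pieces. Hence $\Gamma$ acts without inversions on the Bass--Serre tree $\T$ of the decomposition, with quotient $G(\A)$; see \cite{Se}. The stabilizer of a vertex $v$ of $\T$ is $\Gamma_v=F_v\times Z_v$, where $F_v$ is nonabelian free and the center $Z_v\cong\Z$ is generated by the fiber. We need two facts.
\begin{itemize}
\item[(a)] $Z_v$ fixes every edge at $v$, and an element fixing two edges at $v$ lies in $Z_v$.
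\item[(b)] $Z_v\cap Z_w=1$ if $v$ and $w$ are adjacent.
\end{itemize}
Fact (b) is the gluing rule. For (a), give the base surface of the piece a hyperbolic metric with geodesic boundary. The edges at $v$ correspond to the boundary lines of its universal cover. A nontrivial element of $F_v$ has only one axis, so it preserves at most one of these lines.

Let $g\ne1$. Its centralizer $C(g)$ preserves the subtree $\Fix(g)$. If $g\in Z_v$, then by (a) and (b) this subtree consists of the edges at $v$ and their endpoints. So $C(g)$ fixes $v$, and $C(g)=\Gamma_v$ is nonabelian.

If $g$ lies in no $Z_v$, then by (a) the subtree $\Fix(g)$ is a vertex, an edge, or empty. In the first two cases $C(g)$ fixes a vertex $v$. It is then the centralizer of a noncentral element of $F_v\times Z_v$, which is $\Z^2$. In the last case $C(g)$ acts by translations on the axis of $g$. This action is faithful, since no nontrivial element fixes a line, so $C(g)$ is cyclic.

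Thus the $\Gamma_v$ are exactly the nonabelian centralizers of nontrivial elements. The group $\Gamma_v$ determines $v$, as the center of $\Fix(Z_v)$. Distinct vertices $v,w$ are adjacent if and only if $Z_v\subset\Gamma_w$, and the action on vertices corresponds to conjugation. So $\Gamma$ determines $\T$ with its action, and hence the quotient graph.
\end{proof}

\subsection{Telling points from lines}
It remains to locate in $G(\A)$ the set $P$ of multiple points. Since two lines meet exactly once, $P$ has the following property.
\begin{itemize}
\item[$(*)$] No two vertices of $P$ are adjacent. Two distinct vertices outside $P$ have no common neighbor in $P$ if they are adjacent, and exactly one if they are not.
\end{itemize}
A Cremona transformation can exchange points with lines, so $P$ can be recovered only up to an automorphism. The next lemma does this using the graph alone. Its closest relatives are \cite[Theorem 5]{JY1}, where the graph carries self-intersection numbers, and the results of Shaw and Werner \cite[\S9]{SW} on isomorphisms of Bergman fans.

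\begin{lemma}\label{lem:swap}
Let $\A$ and $\B$ be nonexceptional, with equally many lines. If $G(\A)\cong G(\B)$, then $L(\A)=L(\B)$ after renumbering $\A$.
\end{lemma}

\begin{proof}
Identify the two graphs, and let $P$ and $P'$ be the sets of multiple points of $\A$ and $\B$. Three lines of $\A$ are concurrent exactly when they have a common neighbor in $P$, and similarly for $\B$. So it suffices to find a graph automorphism taking $P$ to $P'$.

Put $S=P'\setminus P$ and $T=P\setminus P'$, and let $C$ be the set of vertices outside $P\cup P'$. Then $|S|=|T|$, and we may assume that these sets are nonempty. All neighbors of $S$ lie in $T\cup C$, and all neighbors of $T$ lie in $S\cup C$. Hence $(*)$ for $P$ gives:
\begin{itemize}
\item[(1)] two distinct vertices of $S$ have exactly one common neighbor in $T$;
\item[(2)] vertices $c\in C$ and $s\in S$ have no common neighbor in $T$ if they are adjacent, and exactly one if they are not.
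\end{itemize}
Property $(*)$ for $P'$ gives the statements (1$'$) and (2$'$), with $S$ and $T$ exchanged.

\smallskip
\emph{Step 1: $C$ is nonempty.} Otherwise $P\cap P'$ is empty too, since its neighbors lie in $C$. Then $S$ and $T$ are the lines and the multiple points of $\A$. By (1) and (1$'$), this finite configuration is closed under intersecting lines and joining points. As each line has at least three of the points, four of the points are in general position. But joins and intersections produce from a projective frame of $\PP^2$ all the points with rational coordinates, a contradiction.

\smallskip
\emph{Step 2: each $c\in C$ has exactly one neighbor $s_c\in S$ and exactly one neighbor $t_c\in T$.} Two neighbors of $c$ in $T$ would have a common neighbor in $S$ by (1$'$), contradicting (2). Likewise $c$ has at most one neighbor in $S$.

Suppose that $c$ has no neighbor in $T$. By (2) it is adjacent to all of $S$, so $S=\{s\}$ and $T=\{t\}$. By (2$'$), $s$ is adjacent to $t$. Since $\deg s\ge3$, the vertex $s$ has two neighbors $c_1,c_2\in C$. By $(*)$ for $P'$, they are not adjacent and have no common neighbor in $P\cap P'$. By (2), neither is adjacent to $t$. This contradicts $(*)$ for $P$. Symmetrically, $c$ has a neighbor in $S$.

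\smallskip
\emph{Step 3: the automorphism.} Statements (2) and (2$'$) now read:
\begin{itemize}
\item[(3)] $s_c$ is the only vertex of $S$ not adjacent to $t_c$, and $t_c$ is the only vertex of $T$ not adjacent to $s_c$.
\end{itemize}
Fix $c\in C$. By (3) and (1), a vertex $s\in S\setminus\{s_c\}$ has at most two neighbors in $T$, namely $t_c$ and its common neighbor with $s_c$. Since $\deg s\ge3$, it has a neighbor in $C$. So every vertex of $S$ has the form $s_{c'}$ with $c'\in C$, and likewise for $T$.

By (3), nonadjacency is therefore a perfect matching between $S$ and $T$, and it pairs $s_c$ with $t_c$ for every $c$. Exchange the matched vertices and fix all the others. This preserves the edges between $S$ and $T$, and swaps the edges $cs_c$ and $ct_c$. No other edge meets $S\cup T$. We obtain an automorphism taking $P$ to $P'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:homeo}}
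Both arrangements have $b_1+1$ lines. By Lemma~\ref{lem:exc}, either both are exceptional or neither is. The first case was settled in \S\ref{sub:exc}. In the second, the groups $\Gamma$ are isomorphic by \S\ref{sub:graph}, and Lemmas~\ref{lem:tree} and \ref{lem:swap} apply. \qed

\section{Isotopies of nice arrangements}\label{sec:nice}

Here is the notion of \cite[Definition 3.2]{JY2}, in the form used in \cite{CDP}.

\begin{definition}\label{def:nice}
Let $\Delta$ be the graph on the multiple points of $\B$ in which two points are adjacent when a line of $\B$ contains both. The \emph{star} of $v$ consists of $v$, its neighbors, and all edges lying along lines through $v$. The arrangement $\B$ is \emph{nice} if some set $V'$ of multiple points has pairwise disjoint stars, and removing from $\Delta$ the points of $V'$ and the edges of their stars leaves a forest.
\end{definition}

\begin{lemma}\label{lem:path}
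If $\B$ is nice and $L(\A)=L(\B)$, then a smooth path of arrangements with constant combinatorics joins $\A$ to $\B$.
\end{lemma}

\begin{proof}
We first list the lines and the multiple points of $\B$ so that each is incident to at most two earlier members of the list. Start with $V'$. Continue with the lines meeting $V'$, which we call spokes. Because the stars are disjoint, a spoke contains only one point of $V'$, and a multiple point outside $V'$ lies on at most one spoke. The incidence graph of the remaining points and lines has no cycle, since the points of such a cycle would form a cycle in the forest of Definition~\ref{def:nice}. So these points and lines can be listed with each incident to at most one earlier one among them. This gives the required list.

Let $R_k$ be the space of all ways to place the first $k$ members in $\PP^2$, as distinct points and distinct lines satisfying at least the incidences of $\B$. The $k$-th member is subject to at most two linear conditions. These are independent, since they come from distinct points or distinct lines. So $R_k$ is a nonempty Zariski open subset of a $\PP^2$-, $\PP^1$- or $\PP^0$-bundle over $R_{k-1}$. By induction, every $R_k$ is a smooth irreducible variety.

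In the last $R_k$, ask in addition that the triples of lines which are not concurrent in $\B$ remain so. This defines a Zariski open, hence connected, submanifold. Its points are the arrangements with the combinatorics of $\B$.
\end{proof}

\begin{lemma}[Randell \cite{R1}]\label{lem:isotopy}
If $\A_t$, $0\le t\le1$, is a smooth path of line arrangements with constant combinatorics, then $\A_0\approx\A_1$.
\end{lemma}

\begin{proof}
Let $X_t$ be the blow-up of $\PP^2$ at the multiple points of $\A_t$, and $D_t\subset X_t$ the total transform of $\A_t$. The $X_t$ form a smooth compact family over $[0,1]$. It is covered by charts $(t,z,w)$ in which $D_t$ is empty, $\{z=0\}$, or $\{zw=0\}$. Patch the local fields $\partial/\partial t$ by a partition of unity. The resulting field lifts $d/dt$ and is tangent to every component of $\bigcup_tD_t$.

Its flow gives diffeomorphisms $X_0\to X_t$ that respect the components. They start at the identity, so by continuity they preserve the complex orientations of the surface and of each component. Collapsing the exceptional curves gives the required homeomorphism of $\PP^2$.
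\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\mbox{}

\smallskip
(i)$\Rightarrow$(ii). Combine Lemmas~\ref{lem:path} and \ref{lem:isotopy}.

\smallskip
(ii)$\Rightarrow$(iv). Up to a universal sign, $x_i$ is Poincar\'e dual to the image of the orientation class of $H_i$ under the coboundary map
\[
\textstyle\bigoplus_lH^2(H_l)=H^2\big(\bigcup_lH_l\big)\longrightarrow H^3_c(M(\A)).
\]
A homeomorphism as in (ii) preserves all these data, so it sends $x_i$ to $\overline x_i$.

\smallskip
(iv)$\Rightarrow$(i). This is Theorem~\ref{thm:marked}.

\smallskip
(ii)$\Rightarrow$(iii). Restrict the homeomorphism to the complements.

\smallskip
(iii)$\Rightarrow$(i), after renumbering. This is Theorem~\ref{thm:homeo}. \qed

\subsection{Proof of Corollary~\ref{cor:split}}
All multiple points of $\A({\bf m})$ lie on $H_0$. Taking for $V'$ any one of them, if there is one, shows that $\A({\bf m})$ is nice. By Zariski's section theorem \cite[p.~26]{D}, the inclusion of a generic plane section of a projective hypersurface complement induces an isomorphism on $\pi_1$. It takes meridians to meridians, so $\pi(\A({\bf m}))\approx_1\FF_{m_1}\times\dots\times\FF_{m_r}$. Now apply Theorem~\ref{thm:main}. \qed

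\begin{thebibliography}{99}

\bibitem{Br} E. Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki 1971/72, Lecture Notes in Math. 317, Springer (1973), 21--44.

\bibitem{CDP} A.D.R. Choudary, A. Dimca, \c{S}. Papadima, \emph{Some analogs of Zariski's Theorem on nodal line arrangements}, Algebr. Geom. Topol. 5 (2005), 691--711.

\bibitem{CS} D.C. Cohen, A.I. Suciu, \emph{The boundary manifold of a complex line arrangement}, Geom. Topol. Monogr. 13 (2008), 105--146.

\bibitem{D} A. Dimca, \emph{Singularities and topology of hypersurfaces}, Universitext, Springer (1992).

\bibitem{ELST} M. Eliyahu, E. Liberman, M. Schaps, M. Teicher, \emph{Characterization of line arrangement for which the fundamental group of the complement is a direct product of free groups}, arXiv:0810.5533.

\bibitem{GV} B. Guerville-Ball\'e, J. Viu-Sos, \emph{Connectedness and combinatorial interplay in the moduli space of line arrangements}, arXiv:2309.00322.

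\bibitem{JY1} T. Jiang, S.S.-T. Yau, \emph{Topological invariance of intersection lattices of arrangements in $\mathbb{CP}^2$}, Bull. Amer. Math. Soc. 29 (1993), 88--93.

\bibitem{JY2} T. Jiang, S.S.-T. Yau, \emph{Diffeomorphic types of the complements of arrangements of hyperplanes}, Compositio Math. 92 (1994), 133--155.

\bibitem{JY3} T. Jiang, S.S.-T. Yau, \emph{Intersection lattices and topological structures of complements of arrangements in $\mathbb{CP}^2$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 26 (1998), 357--381.

\bibitem{NY} S. Nazir, M. Yoshinaga, \emph{On the connectivity of the realization spaces of line arrangements}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 921--937.

\bibitem{OS} P. Orlik, L. Solomon, \emph{Combinatorics and topology of complements of hyperplanes}, Invent. Math. 56 (1980), 167--189.

\bibitem{R1} R. Randell, \emph{Lattice-isotopic arrangements are topologically isomorphic}, Proc. Amer. Math. Soc. 107 (1989), 555--559.

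\bibitem{R2} R. Randell, \emph{Homotopy and group cohomology of arrangements}, Topology Appl. 78 (1997), 201--213.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer (1980).

\bibitem{SW} K. Shaw, A. Werner, \emph{On the birational geometry of matroids}, arXiv:2207.13639.

\end{thebibliography}

\end{document}
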